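\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IBL}{\mathrm{IBL}}
\newcommand{\dIBL}{\mathrm{dIBL}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ad}{\operatorname{ad}}
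\newcommand{\lk}{\operatorname{lk}}
\newcommand{\len}{\operatorname{len}}

\title[Formality versus Massey products]{Chain-level equivariant string topology: formality versus Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\IBL_\infty$ algebra of chain-level equivariant string topology does not determine the real homotopy type of a simply connected closed manifold. There are infinitely many such manifolds, of distinct real homotopy types and with nontrivial Massey products, whose $\IBL_\infty$ algebras are all equivalent to that of one formal manifold. This answers a question of Cieliebak, H\'ajek and Volkov in the negative. We also show that, for simply connected manifolds of even Euler characteristic, formality is detected once the word length filtration is taken into account.
\end{abstract}

\maketitle
\tableofcontents

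\section{Introduction}

Let $M$ be a closed connected oriented manifold of dimension $n$, with free loop space $LM$ and de Rham cohomology $H$. Chas and Sullivan~\cite{CS99,CS04} discovered an involutive Lie bialgebra structure on the equivariant homology of $LM$. Motivated by symplectic field theory, Cieliebak, Fukaya and Latschev~\cite{CFL} introduced $\IBL_\infty$ algebras to describe this structure on the chain level, and proposed a model on the dual cyclic bar complex $C=B^{\mathrm{cyc}*}H$. Their proposal has since been carried out.

\begin{thm}[\cite{CV1,CV2}, see also \cite{NW}]\label{thm:CV}
Configuration space integrals define a Maurer--Cartan element $\fm_M$ in the canonical $\dIBL$ algebra $C$, unique up to gauge equivalence. For simply connected $M$, the reduced homology of the twisted algebra $C^{\fm_M}$ is $H_*^{S^1}(LM,\mathrm{pt})$, with the string bracket and, up to a constant, the string cobracket.
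\end{thm}

The cup product alone defines another Maurer--Cartan element $S$. We call two $\IBL_\infty$ algebras \emph{equivalent} if a zigzag of $\IBL_\infty$ quasi-isomorphisms connects them. Following~\cite{Hajek,CHV}, the manifold $M$ is \emph{$\IBL_\infty$ formal} if $C^{\fm_M}$ is equivalent to $C^S$.

\begin{thm}[\cite{CHV}]\label{thm:CHV}
Suppose that $H^1=H^2=0$. Then the equivalence class of $C^{\fm_M}$ is an invariant of the oriented homotopy type of $M$. If $M$ is formal, then it is $\IBL_\infty$ formal.
\end{thm}

This bounds from above what string topology can know about $M$. The present paper is about the inverse problem: how much of the homotopy type can be recovered? Since $\fm_M$ encodes a minimal $A_\infty$ model of the de Rham algebra, one might hope to recover all of the real homotopy type. Two precise forms of the problem have been posed.

\begin{question}[{\cite[\S6.5]{CHV}}]\label{q:1}
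Does $\IBL_\infty$ formality force all Massey products of $M$ to be trivial?
\end{question}

\begin{question}[{\cite[\S1]{CV1}}]\label{q:2}
Is gauge equivalence of Maurer--Cartan elements a finer relation than equivalence of the twisted $\IBL_\infty$ algebras?
\end{question}

The related problem of how the $\IBL_\infty$ structure reflects a change of cyclic $C_\infty$ model is raised in~\cite{Le}.

{\bf Convention. }{\em Manifolds are smooth, closed, connected, oriented, and of dimension $n\ge3$. Coefficients are real unless stated otherwise. Commutators, centers and derivations are graded.}

\medskip
{\bf Results of this paper. }
Our main result is the following.

\begin{thm}\label{thm:main}
Let $r\ge2$ be even and $n=r(5r-2)$. There are simply connected $n$-manifolds $M_0,M_1,M_2,\dots$, all with the same cohomology ring generated in degree $r$, such that:

(a) The $\IBL_\infty$ algebras $C^{\fm_{M_i}}$ are all equivalent to $C^S$, and likewise for their reduced versions.

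(b) The manifold $M_0$ is formal, and the $M_i$ have pairwise different real homotopy types.

(c) If $r\ge4$, then each $M_i$ with $i\ge1$ has a Massey product of order $5r+2$ which is defined and does not contain zero.
\end{thm}

Thus the involutive Lie bialgebras $H_*^{S^1}(LM_i,\mathrm{pt})$ are isomorphic, and so are the minimal models which record their higher operations of all genera. Gauge equivalent Maurer--Cartan elements define isomorphic $A_\infty$ algebras, so we obtain

\begin{cor}
The answer to Question~\ref{q:1} is no, and the answer to Question~\ref{q:2} is yes. Both answers remain the same for simply connected manifolds whose cohomology is arbitrarily highly connected. In particular, the formality statement in Theorem~\ref{thm:CHV} has no converse.\qed
\end{cor}

Our second result locates the lost information. An $\IBL_\infty$ morphism $\ff$ has \emph{filtration degree} $\gamma$ if $\ff_{k,\ell,g}$ lowers the total word length by at most $\gamma(k+\ell+2g-2)$. The equivalences in Theorem~\ref{thm:main} have filtration degree $3$, whereas the $\dIBL$ structure on $C$ has filtration degree $2$. We call $\ff$ \emph{tight} if it has filtration degree $2$ and $\ff_{1,1,0}$ induces an isomorphism of the associated graded spaces. The differentials on $C$ raise word length, so the latter condition holds whenever $\ff_{1,1,0}$ is a filtered chain homotopy equivalence.

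\begin{thm}\label{thm:tight}
Suppose that $\chi(M)$ is even, which is automatic unless $4\mid n$.

(a) If there is a tight morphism $C^{\fm_M}\to C^S$, then every defined Massey product of order at most $n+1$ contains zero.

(b) If $H^1=0$, then there is such a morphism if and only if $M$ is formal.
\end{thm}

The manifolds $M_i$ have even Euler characteristic. So the filtration degree $3$ in Theorem~\ref{thm:main} cannot be improved to a tight equivalence.

\begin{rem}
The smallest examples have dimension $16$, and those in part (c) start in dimension $72$. We do not claim that these dimensions are minimal. We do not know whether Theorem~\ref{thm:tight} holds for odd $\chi(M)$, nor whether (a) extends to all orders when $H^1\ne0$.
\end{rem}

{\bf Method. }
We deform a Koszul algebra $H$ by one higher product $m$ which is central up to all higher homotopies. If the Koszul dual of $H$ has few outer derivations, then the obstructions to centrality come from finitely many odd classes. They vanish when $m$ is a norm with respect to these classes (Section~\ref{sec:twist}). This is modelled on the norm map in Tate cohomology~\cite{Brown}, which we implement by a \v Cech complex in the Weyl algebra.

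We find a suitable $H$ among the quotients of face rings of flag complexes, whose Koszul duals appear in~\cite{Froberg,PR}. The computation of their derivations in Section~\ref{sec:algebra} is an analogue of the description of automorphisms of graph groups~\cite{Laurence}. In Section~\ref{sec:manifolds} we evaluate a norm on a Massey product. The proof of Theorem~\ref{thm:tight} in Section~\ref{sec:tight} uses the Cartan homotopy formula in the manner of Gelfand--Fuks cohomology~\cite{Fuks}.

\section{The dual cyclic bar complex}

\subsection{Cyclic words and the Weyl formalism}

We recall what we need from \cite{CFL,CHV}. Let $H$ be a connected Poincar\'e duality algebra of degree $n$.

{\bf Cyclic words. }
A \emph{letter} is an element of a homogeneous basis of the dual of $H[1]$. The letter dual to a class of degree $i$ has degree $i-1$. We write $\epsilon$ and $t$ for the letters dual to the unit and to the top class. The space $C$ consists of series of nonempty cyclic words, and its reduced part $\ol C$ of series not involving $\epsilon$. The bracket $\{\cdot,\cdot\}$ and the cobracket each delete a pair of Poincar\'e dual letters. They lower the degree by $n-2$ and the length by $2$.

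The triple intersection product is an element $S$ of length $3$. A series $\fm=S+(\text{longer words})$ of degree $n-3$ with $\{\fm,\fm\}=0$ is the same as a minimal cyclic $A_\infty$ structure on $H$, with the words of length $i+1$ encoding $m_i$. If its cobracket vanishes, then $\fm$ is a Maurer--Cartan element, and $C^\fm$ is the $\dIBL$ algebra $C$ with differential $\{\fm,\cdot\}$.

The homology $\HH$ of $\partial=\{S,\cdot\}$ is the cyclic cohomology of $H$. We have
\begin{equation}\label{eq:split}
\HH=\ol\HH\oplus\bigoplus_{i\ge0}\R\epsilon_i,\qquad \epsilon_i=\epsilon^{2i+1},
\end{equation}
where $\ol\HH=\ol{HC}{}^*(H)$ is the homology of $\ol C$. Since $H$ is graded, Connes' sequence breaks up into short exact sequences \cite[Theorem 4.1.13]{Loday}. By Poincar\'e duality they read
\begin{equation}\label{eq:Connes}
0\to\ol{HC}{}^i(H)\to\ol{HH}{}^i(H,H)\to\ol{HC}{}^{i-1}(H)\to0,
\end{equation}
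where $\ol{HH}$ omits the top class in $HH^0$. The first map sends a word of length $i+1$ to the $i$-ary operation it encodes.

{\bf The Weyl formalism. }
To a basis element $c$ we associate variables $q_c$ and $p_c=\hbar\,\partial/\partial q_c$, with
\[
|q_c|=n-3+|c|,\qquad|p_c|=n-3-|c|,\qquad|\hbar|=2(n-3).
\]
An operation of signature $(k,\ell,g)$ becomes a sum of monomials $\hbar^{g-1}q^\ell p^k$. The \emph{order} of such a monomial is $e=k+\ell+2g-2$. An $\IBL_\infty$ structure is an element $\bH$ of degree $-1$, with $k,\ell\ge1$ in each monomial and $[\bH,\bH]=0$ \cite[\S7]{CFL}. It is \emph{minimal} if it has no terms of order zero. Its twist by a Maurer--Cartan element $m$ of type $(1,0)$ is
\[
\bH^m=e^{-\ad(q_m/\hbar)}\bH.
\]
If $b$ has degree zero and $k,\ell\ge1$ in each monomial, then $e^b$ is an $\IBL_\infty$ isomorphism from $\bH$ to $e^{\ad b}\bH$ whenever the series converge. Indeed, the expansion of $e^b$ in graphs is the exponential of its connected part. A morphism $\ff$ pushes $m$ forward to a Maurer--Cartan element $\ff_*m$, and induces a morphism $\ff^m$ of the twisted structures \cite[\S9]{CFL}. Both are sums over connected gluings of components of $\ff$ to copies of $m$.

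\subsection{Normalizing the Maurer--Cartan element of a manifold}

By \cite[\S\S6.2--6.3]{CHV}, the $(1,0)$ component of $\fm_M$ is the $A_\infty$ structure transferred from $\Omega^*(M)$, and it lies in $S+\ol C$. If $H^1=0$, then all other components vanish. An \emph{isotopy} is an $A_\infty$ isomorphism whose linear part is the identity.

\begin{lem}\label{lem:first}
Let $m_2+m_s+\cdots$ and $m_2+m_s'+\cdots$ be isotopic minimal $A_\infty$ structures with no operations of arity strictly between $2$ and $s$. Then $[m_s]=[m_s']$ in $HH^s(H,H)$.
\end{lem}

\begin{proof}
Write the isotopy as $\exp(\phi_i+\phi_{i+1}+\cdots)$, with $\phi_i$ of arity $i\ge2$. If $i<s-1$, then $\phi_i$ is a cocycle. Hence $\exp\phi_i$ fixes $m_2$ and changes the first structure only in arities above $s$, so we may remove $\phi_i$. When $i=s-1$, the difference $m_s'-m_s$ is the coboundary of $\pm\phi_{s-1}$.
\end{proof}

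\begin{lem}\label{lem:normalize}
Let $H^1=0$, and let $m\in\ol C$ have degree $n-3$. Assume that either $m=0$, or all words in $m$ have the greatest length possible for a reduced word of this degree. If $S+m$ is an $A_\infty$ structure isotopic to $\fm_M$, then there is a tight $\dIBL$ isomorphism $C^{\fm_M}\to C^{S+m}$ preserving $\ol C$.
\end{lem}

\begin{proof}
Consider the shortest terms of $\fm_M-S-m$. By Lemma~\ref{lem:first} they vanish in Hochschild cohomology. By~\eqref{eq:Connes} they equal $\partial\fb$ for some $\fb\in\ol C$ of degree $n-2$ and length at least $3$. The cobracket of $\fb$ has degree zero, so it vanishes because reduced words have positive degree. Therefore $\exp\{\pm\fb,\cdot\}$ preserves bracket and cobracket, and for one sign it removes these terms. The process stops, since reduced words of degree $n-3$ have bounded length.
\end{proof}

\section{Twists which do not change the equivalence class}\label{sec:twist}

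In this section $H=\bigoplus_{w=0}^dH_w$ is a Koszul Poincar\'e duality algebra, where $H_w=H^{rw}$ with $r$ even and $d\ge4$. So $n=rd$ and all letters are odd. We call $w$ the \emph{weight}. The \emph{Koszul degree} $j$ of a word is its weight minus its length, and $\HH_j$ is the corresponding part of $\HH$.

\subsection{Algebras with few derivations}

Let $V=H_1^*$, let $A=T(V)/(H_2^*)$ be the Koszul dual of $H$, and put $A_\natural=A_+/[A,A]$. Then $\HH_0=A_\natural$. The Koszul complex $H\otimes A$ computes both $HH^*(H,H)$ and $HH^*(A,A)$, with $H_c\otimes A_i$ contributing to $HH^i(H,H)$ and to $HH^c(A,A)$. Thus~\eqref{eq:Connes} becomes
\begin{equation}\label{eq:Koszul}
0\to\ol\HH_{d-1-c}\to HH^c(A,A)\to\ol\HH_{d-c}\to0\qquad(c<d).
\end{equation}
For $c=1$, the bracket of $\HH_{d-2}$ with $\HH_0$ is, up to sign, the action of derivations on $A_\natural$. Let $E$ be the derivation which is the identity on $V$.

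\begin{definition}
The algebra $H$ has \emph{few derivations} if $\dim V\ge2$, the center of $A$ is $\R$, and $HH^1(A,A)=\R E\oplus\fa$, where $\fa$ is finite dimensional and consists of odd derivations. Let $a_1,\dots,a_N$ be a homogeneous basis of $\fa$. A \emph{norm} is an element in the image of $\Lambda=a_1\cdots a_N\colon A_\natural\to A_\natural$.
\end{definition}

For such $H$, the sequence~\eqref{eq:Koszul} gives
\begin{equation}\label{eq:homology}
\ol\HH_j=0\ \ (j\ge d),\qquad\ol\HH_{d-1}=\R t,\qquad\ol\HH_{d-2}=\fa.
\end{equation}
The classes in $\fa$ and $t$ have odd length, so their $p$- and $q$-variables are even. We write $\xi_i=p_{a_i}$. The operators $a_i$ on $A_\natural$ anticommute, because $[\fa,\fa]$ is even and lies in $\ol\HH_{d-2}$. The goal of this section is

\begin{thm}\label{thm:twist}
Let $H$ have few derivations. Let $m$ be a combination of cyclic words in $V$, of degree $n-3$, whose class in $A_\natural$ is a norm. Then $S+m$ is a Maurer--Cartan element, and $C^{S+m}$ is equivalent to $C^S$ by morphisms of filtration degree $3$. The same holds for $\ol C$.
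\end{thm}

The first assertion is clear: $\partial m=0$, and no two letters of $m$ are Poincar\'e dual. We prove the second one for $C$. The proof for $\ol C$ is obtained by omitting the classes $\epsilon_i$.

\subsection{A minimal model}

Let $\bH$ be the structure of $C^S$. We define a second grading by
\[
\kappa(q_c)=d-3+j(c),\qquad\kappa(p_c)=d-3-j(c),\qquad\kappa(\hbar)=2(d-3).
\]
Then $\kappa(\bH)=-1$ and $\kappa(q_m/\hbar)=3-d$. \emph{Homogeneous} will mean homogeneous for both the degree and $\kappa$. The words of given degree and Koszul degree span a finite dimensional space. If a monomial of order $e$ changes the total length by $\Delta$, then
\begin{equation}\label{eq:lambda}
(r-1)(\Delta+3e)=\deg-\,r\kappa.
\end{equation}
Hence a morphism whose terms have $\kappa\le0$ has filtration degree $3$.

To control the classes $t$ and $\epsilon_i$ we use a third grading on the Weyl algebra of $\HH$:
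\[
\nu(p_t)=-\nu(q_t)=2,\qquad\nu(q_{\epsilon_i})=-\nu(p_{\epsilon_i})=2i+2,
\]
and $\nu=0$ on all other variables.

\begin{lem}\label{lem:bound}
Consider a monomial $\hbar^{g-1}q^\ell p^k$ on $\HH$ with $\ell\ge1$ and $\nu\le0$, in which negative powers of the $\xi_i$ are allowed. If its total degree in the $\xi_i$ is $u$, then $\kappa\ge3-d-u$. Equality forces $g=0$, $\ell=1$, and $q=q_c$ with $c\in\HH_0$.
\end{lem}

\begin{proof}
We have $\kappa\ge\kappa+\nu$. By~\eqref{eq:split} and~\eqref{eq:homology}, the grading $\kappa+\nu$ is at least $d-3$ on each $q_c$, with equality only for $c\in\HH_0$. It equals $-1$ on $\xi_i$, $0$ on $p_t$, and $d-4$ on $p_{\epsilon_i}$. It is nonnegative on the remaining $p_c$, and equals $2(d-3)$ on $\hbar$.
\end{proof}

\begin{lem}\label{lem:minimal}
There are a minimal homogeneous $\IBL_\infty$ structure $\bK$ on $\HH$ and a homogeneous quasi-isomorphism $\ff\colon(C,\bH)\to(\HH,\bK)$ inducing the identity on homology, such that all monomials of $\bK$ have $\nu\le0$ and $\ff_*m=[m]$.
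\end{lem}

\begin{proof}
We use the following form of homotopy transfer twice. Let $\bH=\partial'+\bH'$, where $\partial'$ is a differential. Suppose there is an auxiliary grading $o$ for which $\partial'$ has degree zero and all terms of $\bH'$ have positive degree. Write $C=C'\oplus C''$, where $C'$ is the homology of $\partial'$ and $C''$ is contractible. Then $[\partial',\cdot]$ is contractible on the ideal generated by the variables of $C''$. The lowest term of $\bH'$ in this ideal is closed by the equation $[\bH,\bH]=0$. So it is removed by conjugation with $e^b$, where $\pm b$ is its primitive given by the contraction. By induction, $\bH$ is isomorphic to the sum of $\partial'$ and a structure on $C'$, and the projection to $C'$ is a quasi-isomorphism.

\emph{Step 1.} Write $S=S_0+W$, where $S_0$ consists of the terms containing $\epsilon$. Then $W$ contains neither $\epsilon$ nor $t$. The element $S_0$ defines the algebra in which two classes of positive degree are multiplied only if their degrees add up to $n$. Give this algebra the weights $0,1,2$. Its Koszul degree $j_0$ is $-1$ on $\epsilon$, $1$ on $t$, and $0$ on the other letters.

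Its quadratic dual has a single relation. For a suitable basis and order, the leading monomial of this relation is $xy$ with $x\ne y$. So the algebra is Koszul, and the words avoiding $xy$ form a basis of its dual. An element of the dual which commutes with a letter $z\ne x,y$ is therefore a polynomial in $z$. There are at least two such letters, so the center is $\R$. Now~\eqref{eq:Koszul} for $d=2$ shows that the homology of $\partial'=\{S_0,\cdot\}$ is
\[
C'=C'_0\oplus\R t\oplus\bigoplus_i\R\epsilon_i,\qquad j_0=0\ \text{ on }C_0'.
\]

Define $\kappa_0$ like $\kappa$, with $(j,d)$ replaced by $(j_0,2)$. Then $\partial'$, the bracket and the cobracket have $\kappa_0=-1$. The operator $\{W,\cdot\}$ has $\kappa_0=0$, and $q_m/\hbar$ has $\kappa_0=1$. We transfer using $o=e+\kappa_0-\deg$ and a homogeneous contraction which raises $j_0$ by $1$. All the elements $b$ have $\kappa_0\ge0$. Hence the structure on $C'$ has $\kappa_0\ge-1$, its linear part has $\kappa_0\ge0$, and the pushforward of $m$ has $\kappa_0\ge1$.

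Define $\nu$ on $C'$ by the formulas above. Suppose that a monomial $\hbar^{g-1}q^\ell p^k$ contains $\alpha$ variables from $C_0'$ and $\beta$ variables among $q_t$ and the $p_{\epsilon_i}$. Then
\[
\nu+\kappa_0=2-\alpha-2\beta-2g.
\]
As $\nu$ is even, $\kappa_0\ge1$ implies $\nu\le0$. If $\kappa_0\ge-1$ and $\nu>0$, then $\nu=2$, $\beta=g=0$ and $\alpha\le1$. The monomial then consists of one of $p_t$, $q_{\epsilon_0}$ and at most one more variable. If $k,\ell\ge1$, it is linear with $\kappa_0=-1$, which we have excluded. So both the structure on $C'$ and the pushforward of $m$ have $\nu\le0$.

\emph{Step 2.} The differential on $C'$ preserves weight, raises length by $1$, and has $\nu\le0$. It therefore preserves $C_0'$ and kills $t$ and the $\epsilon_i$. We transfer with $o=e$ and a homogeneous contraction supported on $C_0'$. This preserves the condition $\nu\le0$ and yields $\bK$ and $\ff$. The part of $\ff_*m$ involving $i$ copies of $m$ has $\kappa=i(3-d)$. By Lemma~\ref{lem:bound}, only the term $\ff_{1,1,0}(m)$ survives.
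\end{proof}

\subsection{Norms are central}

Let $\fW$ be the Lie algebra of finite sums of homogeneous elements of the Weyl algebra of $\HH$ whose monomials all satisfy $\ell\ge1$ and $\nu\le0$. Monomials with $k=0$ are allowed. The operator $D=[\bK,\cdot]$ is a differential on $\fW$ which lowers $\kappa$ by $1$.

\begin{prop}\label{prop:central}
For each homogeneous norm $m\in\HH_0$ there is a homogeneous cocycle $\Xi\in\fW$ whose $p$-independent part is $q_m/\hbar$.
\end{prop}

\begin{proof}
\emph{Localization.} The direct sum of the parts of $\fW$ of fixed order is a free module over $\R[\xi_1,\dots,\xi_N]$. The part of $D$ which raises the order by a given amount is a differential operator in the $\xi_i$. So it extends uniquely to every localization, and the identities expressing $D^2=0$ persist.

For $I\subset\{1,\dots,N\}$, invert the $\xi_i$ with $i\in I$ and give $\xi_i^{-1}$ the order $-1$. Let $\fW_I$ consist of the finite sums of homogeneous series with orders bounded below. We obtain the \v Cech sequence of complexes
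\begin{equation}\label{eq:Cech}
0\to\fW\to\bigoplus_{|I|=1}\fW_I\to\dots\to\fW_{\{1,\dots,N\}}\to\mathfrak L\to0.
\end{equation}
It is exact in each order, and $\mathfrak L$ is spanned by the monomials in which every $\xi_i$ has a negative exponent.

\emph{The cocycle.} Write $m=\Lambda\mu$ with $\mu$ homogeneous. By Lemma~\ref{lem:bound}, all elements of $\mathfrak L$ have $\kappa\ge3-d+N$. The element
\[
\Theta=\frac{q_\mu}{\hbar\,\xi_1\cdots\xi_N}
\]
attains this bound, so $D\Theta=0$ in $\mathfrak L$. The usual zigzag through~\eqref{eq:Cech} turns $\Theta$ into a homogeneous cocycle $\Xi\in\fW$ with $\kappa(\Xi)=3-d$. By Lemma~\ref{lem:bound}, the $p$-independent part of $\Xi$ is $q_c/\hbar$ for some $c\in\HH_0$.

\emph{Computation of $c$.} Call a monomial \emph{special} if it has the form $\hbar^{-1}q_c\xi^\alpha$ with $c\in\HH_0$. A special term in $DB$, for a monomial $B$, comes from a single contraction of $B$ with a genus zero monomial of $\bK$. There are two cases.

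If an output of $\bK$ is contracted, then the monomial of $\bK$ is $\hbar^{-1}q_{c'}\xi^\beta$, with $|\beta|\ge2$ by minimality. From $\kappa=-1$ we get $j(c')=d-4+|\beta|\ge d-2$. So $q_{c'}$ is even. This is impossible, since $\bK$ is odd.

If an input of $\bK$ is contracted, then $B=\hbar^{-1}q_{c'}\xi^{\alpha'}$, and the monomial of $\bK$ is $\hbar^{-1}q_cp_{c'}\xi^\beta$ with $|\beta|\ge1$. From $\kappa=-1$ we get $j(c')=1-|\beta|$. Since $\nu(B)\le0$, the class $c'$ is not an $\epsilon_i$. Hence $|\beta|=1$ and $B$ is special.

So the monomials which are not special span a subcomplex of $\fW$ and of each $\fW_I$. The quotient of $\fW$ is $\HH_0\otimes\R[\xi]$, with differential $\sum\pm\xi_ia_i$. In the quotients, a zigzag starting from $\Theta$ is given by the elements
\[
\pm\prod_{i\in I}\xi_i^{-1}\cdot\prod_{i\notin I}a_i\,\mu.
\]
It ends with $\pm\Lambda\mu$. The end of a zigzag is unique up to boundaries, and these lie in the ideal $(\xi_1,\dots,\xi_N)$. Thus $c=\pm m$, and we replace $\Xi$ by $\pm\Xi$.
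\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Choose $\Xi$ for the class of $m$. It has degree zero. Complete $\fW$ with respect to $\kappa\to-\infty$, and define $b$ by the Baker--Campbell--Hausdorff formula
\[
e^b=e^{-q_m/\hbar}e^{\Xi}.
\]
The leading term $\Xi-q_m/\hbar$ of $b$ has no $p$-independent part. The other terms have $\kappa\le2(3-d)$, so by Lemma~\ref{lem:bound} they have none either. Since $[\Xi,\bK]=0$, we have $e^{\ad b}\bK=\bK^{[m]}$. Hence $e^b$ is an $\IBL_\infty$ isomorphism, and Lemma~\ref{lem:minimal} gives morphisms
\[
C^S\xrightarrow{\ \ff\ }(\HH,\bK)\xrightarrow{\ e^b\ }(\HH,\bK^{[m]})\xleftarrow{\ \ff^m\ }C^{S+m}.
\]
By~\eqref{eq:lambda} they have filtration degree $3$. Twisting by $m$ adds to the differentials terms which raise the length by at least $2$, and to $\ff_{1,1,0}$ terms which raise it by at least $1$. So $\ff^m_{1,1,0}$ is an isomorphism on the second pages of the spectral sequences of the length filtrations. These filtrations are complete, so $\ff^m$ is a quasi-isomorphism.
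\end{proof}

\begin{rem}
The inequalities for $\kappa_0$ and $\nu$ bound the classes $\epsilon_i$ among the outputs in terms of the inputs, independently of the number of copies of $m$. Since $\ol\HH$ is positively graded and of finite type, all components of the morphisms above take finite sums of words to finite sums. So the theorem also holds without completions, where quasi-isomorphisms are homotopy equivalences by \cite{CFL}.
\end{rem}

\section{An algebra with few derivations}\label{sec:algebra}

\subsection{Derivations of nil-Coxeter algebras}

Let $K$ be a finite flag complex and $R=\R[K]$ its face ring, generated by the vertices. The ring $R$ is Koszul~\cite{Froberg}. Its dual $\wh A$ has odd generators $x_v$, with relations $x_v^2=0$ and $x_ux_v+x_vx_u=0$ for edges $uv$. It has a basis $x_w$, defined up to sign, indexed by the right-angled Coxeter group of $K$. The product $x_wx_{w'}$ is $\pm x_{ww'}$ if the lengths add, and zero otherwise.

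Call a set of vertices \emph{thin} if it has the form $X\sqcup Y$, where $X$ is a nonempty union of two simplices and every vertex of $X$ is adjacent to every vertex of $Y$. The set $Y$ may be empty. We consider the condition
\begin{itemize}
\item[(T)] The complement of every thin set spans a connected subgraph with at least two vertices.
\end{itemize}

\begin{lem}\label{lem:nil}
Assume (T). Then the center of $\wh A$ is $\R$, and $HH^1(\wh A,\wh A)$ has as a basis the cocycles $v\otimes1$ and $E_v=v\otimes x_v$ of $R\otimes\wh A$, where $v$ runs through the vertices.
\end{lem}

\begin{proof}
For $w\ne1$, let $X(w)$ be the set of vertices which begin or end some reduced word for $w$. Let $Y(w)$ be the set of vertices adjacent to all letters of $w$. Then $B(w)=X(w)\sqcup Y(w)$ is thin. Call $v$ \emph{generic for $w$} if $v\notin B(w)$. In this case $x_vx_w\ne0$, and no reduced word for $vw$ ends in $v$. So $x_vx_w$ does not occur in $\wh Ax_v$. This proves the assertion about the center.

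A $1$-cocycle $\sum v\otimes c_v$, which we may take homogeneous, satisfies
\begin{equation}\label{eq:cocycle}
[x_u,c_v]+[x_v,c_u]=0\qquad\text{for all edges }uv.
\end{equation}
For $v$ generic for $w$, let $\lambda_v(w)$ be the coefficient of $x_vx_w$ in $c_v$. If $u,v$ are adjacent and both generic, the coefficient of $x_ux_vx_w$ in~\eqref{eq:cocycle} gives $\lambda_u(w)=\lambda_v(w)$. By (T), $\lambda_v(w)=\lambda(w)$ is independent of $v$. After subtracting the coboundary of $\sum_w\lambda(w)x_w$, we may assume that all $\lambda_v(w)$ vanish.

Suppose that $x_w$ occurs in $c_u$, where $w\ne1,u$. We first show that some neighbour $v$ of $u$ is generic for $w$. Otherwise $\lk u\subset B(w)$. If $X(w)\ne\{u\}$, then $u$ is isolated in the complement of the thin set $B(w)\setminus\{u\}$. If $X(w)=\{u\}$, choose a letter $y\ne u$ of $w$. Then $\lk u\subset Y(w)\subset\lk y$, and $u$ is isolated in the complement of the thin set $\{y\}\sqcup\lk u$. Both cases contradict (T).

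Now $x_vx_w$ occurs in $x_vc_u$ but not in $c_ux_v$. By~\eqref{eq:cocycle} it occurs in $x_uc_v$ or in $c_vx_u$. Hence $w=uw'$ or $w=w'u$ is a reduced product with $w'\ne1$, and $x_vx_{w'}$ occurs in $c_v$. Since $v$ is adjacent to $u$ and generic for $w$, it is generic for $w'$. This contradicts $\lambda_v(w')=0$.

So $c_u\in\R\oplus\R x_u$ for all $u$. Conversely, all such cochains are cocycles, and none but zero is a coboundary.
\end{proof}

\subsection{A flag homology sphere}

Let $d\ge8$ be even. Let $P$ be an iterated barycentric subdivision of the boundary of the cross-polytope in $\R^{d-1}$, so fine that antipodal vertices have graph distance at least $20$. It is a polytopal flag sphere, and each vertex link contains three pairwise nonadjacent vertices. Choose a linear function $\eta$ of the last $d-2$ coordinates which is nonconstant on every edge. Write $p\le p'$ if $p=p'$, or if $p,p'$ are adjacent and $\eta(p)<\eta(p')$.

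For a large integer $T$, let $\wh K$ be the staircase triangulation of $P\times S^1$ with vertices $(p,\tau)$, $\tau\in\Z/2T$. This is the flag complex with edges
\[
(p,\tau)\sim(p',\tau)\ \text{ for adjacent }p,p',\qquad(p,\tau)\sim(p',\tau+1)\ \text{ for }p\le p'.
\]
The involution $(p,\tau)\mapsto(-p,-\tau)$ is simplicial and moves each vertex by a distance of at least $20$. So the quotient $K$ is a flag triangulation of a closed $(d-1)$-manifold. Since $d$ is even, the involution reverses the orientations of both factors. Hence $K$ is a rational homology sphere. The \emph{level} of a vertex $[p,\tau]$ of $K$ is $|\tau|\in\{0,\dots,T\}$. The levels of adjacent vertices differ by at most $1$.

\begin{lem}\label{lem:T}
The complex $K$ satisfies (T), and its vertex links are polytopal.
\end{lem}

\begin{proof}
Let $B=X\sqcup Y$ be thin, with preimage $\wh B\subset\wh K$. If $Y=\emptyset$, then $\wh B$ is a union of four simplices. Otherwise $B$ has diameter at most $2$, and $\wh B$ consists of two copies of $B$ whose projections to $P$ are far apart. In both cases $\wh B$ meets at most eight of the slices $P\times\{\tau\}$, and it misses some circle $\{p_0\}\times S^1$. So all slices and circles which miss $\wh B$ lie in one component $Z$ of $\wh K\setminus\wh B$.

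Suppose that $(p,\tau)\notin\wh B\cup Z$. If $Y=\emptyset$, the projection of $\wh B$ meets $\lk p$ in at most two simplices. So it misses a neighbour $p'$ of $p$. Then $(p',\tau)\in Z$, a contradiction.

If $Y\ne\emptyset$, move up and down from $(p,\tau)$ along the circle over $p$. Within eight steps in each direction we meet $\wh B$, at two nonadjacent vertices in the same copy of $B$. They lie both in $X$ or both in $Y$, so they have a common neighbour in $\wh B$. But by the definition of the edges, their only possible common neighbour is $(p,\tau)$. This is again a contradiction, and (T) follows.

The link of $(p,\tau)$ is obtained from the suspension of $\lk p$, with poles $(p,\tau\pm1)$, by stellar subdivisions. First subdivide the edges from the upper pole to the vertices $p'\ge p$, in decreasing order of $\eta$. Then subdivide the edges from the lower pole to the vertices $p'\le p$, in increasing order. Suspensions and stellar subdivisions preserve polytopality.
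\end{proof}

Let $\varrho$ be the reflection of $\R^{d-1}$ in the first coordinate, and $\rho[p,\tau]=[\varrho p,\tau]$. No edge of $K$ joins a vertex to its image under $\rho$. Indeed, in a barycentric subdivision $p$ is never adjacent to $\pm\varrho p$, and $\tau\not\equiv-\tau\pm1$ modulo $2T$.

Let $p_1$ be the first standard basis vector, so that $\varrho p_1=-p_1$. We call the vertices $[p_1,\tau]$ with $3\le\tau\le T-3$ \emph{polar}. The star of a polar vertex is disjoint from its image under $\rho$.

\subsection{The Artinian reduction}\label{ss:H}

Choose a generic $\rho$-invariant map $\theta$ from the vertices of $K$ to $\Q^d$. Its values on any $d$ distinct $\rho$-orbits are linearly independent. So the forms $\theta_l=\sum_v\theta_l(v)v$ are a linear system of parameters of $R$. We put
\[
H=R/(\theta_1,\dots,\theta_d).
\]
Since $K$ is a rational homology sphere, the $\theta_l$ form a regular sequence, and $H$ is a Poincar\'e duality algebra of socle weight $d$ in which all face monomials are nonzero \cite[Chapters II, III]{Stanley}. It is Koszul \cite[Chapter 2, Corollary 5.4]{PP} and defined over $\Q$.

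Write $A=U(L)$ and $\wh A=U(\wh L)$ as enveloping algebras of Lie superalgebras. The Koszul complex of $R$ on the $\theta_l$ is a model for $H$. The long exact sequence of homotopy Lie algebras therefore reduces to
\begin{equation}\label{eq:ext}
0\to L\to\wh L\xrightarrow{\ \theta\ }\R^d\to0,\qquad x_v\mapsto\theta(v),
\end{equation}
where $\R^d$ is odd and abelian. Choose a facet $\{f_1,\dots,f_d\}$ with levels at most $1$, and change coordinates so that $\theta(f_l)$ is the $l$-th standard basis vector. We obtain odd derivations $D_l=\ad(x_{f_l})$ of $A$. Further odd derivations are the \emph{translations} $\partial_u$ for $u\in H_1$, defined by $\partial_ux=u(x)$ for $x\in V$.

\begin{prop}\label{prop:H}
(a) The algebra $H$ has few derivations, and a basis of $\fa$ consists of $D_1,\dots,D_d$ and a basis of the translations.

(b) The intersection form on $H_{d/2}$ is hyperbolic over $\Q$.

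(c) If $z$ is polar and $\beta\in H_w$ with $2w\le d-3$, then $z^3\beta=0$ implies $z\beta=0$.
\end{prop}

\begin{proof}
(a) As adjoint modules, $A=\bigoplus_pS^pL$ and $\wh A=\bigoplus_pS^p\wh L$. Put $R^{(i)}=R/(\theta_1,\dots,\theta_i)$. Fix $p\ge1$, and let $h^c_i$ be the $c$-th cohomology of the complex $R^{(i)}\otimes S^p\wh L$. Thus $h_0^c=H^c(\wh L;S^p\wh L)$ and $h_d^c=H^c(L;S^p\wh L)$, and there are exact sequences
\[
h_i^{c-1}\to h_i^c\to h_{i+1}^c\to h_i^c\xrightarrow{\ \theta_{i+1}\ }h_i^{c+1}.
\]
By Lemmas~\ref{lem:nil} and~\ref{lem:T} and induction, $h_i^0=0$ for all $i$, and $h_i^1=0$ if $p\ge2$.

For $p=1$ we claim that $h_i^1$ has the basis $E_v$. By induction it suffices to show that $\theta_{i+1}$ is injective on the span of the $E_v$. Project $\wh L$ to its abelianization, for which the differential vanishes. Then $\theta_{i+1}\sum c_vE_v$ maps to $\sum c_v\,\theta_{i+1}v\otimes x_v$. This is nonzero unless all $c_v$ vanish, because $v\ne0$ and $\theta_{i+1}$ is regular on $R^{(i)}$.

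We now pass from $\wh L$ to $L$. Clearly $H^0(L;S^pL)=0$ for $p\ge1$, so the center of $A$ is $\R$. By~\eqref{eq:ext}, the $L$-module $S^p\wh L/S^pL$ embeds in $S^{p-1}\wh L\otimes\R^d$. For $p\ge2$ it therefore has no invariants, and $H^1(L;S^pL)\subset h^1_d=0$. For $p=1$ we have the exact sequence
\[
0\to\R^d\to H^1(L;L)\to\bigoplus_v\R E_v\to H_1\otimes\R^d.
\]
The subspace $\R^d$ is spanned by the $D_l$. An element $\sum c_vE_v$ lies in the kernel of the last map if and only if the diagonal matrix $(c_v)$ preserves $V=\ker\theta$. It then induces an endomorphism of $\R^d$ with eigenvectors $\theta(v)$ and eigenvalues $c_v$. By genericity this endomorphism is scalar, so the kernel is $\R E$. Finally, $H^1(L;\R)=H_1$ consists of the translations.

(b) The involution $\rho$ acts on $H$. It fixes a face $\sigma$ of codimension one and exchanges the adjacent facets $\sigma\cup v$ and $\sigma\cup\rho v$. Multiply the monomial of $\sigma$ by a combination of the $\theta_l$ which vanishes on $\sigma$ but not on $v$. This shows that the monomials of the two facets have sum zero. So $\rho$ acts by $-1$ on $H_d$, and its two eigenspaces in $H_{d/2}$ are isotropic.

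(c) Multiplication by $z$ identifies the quotient of the face ring of the star of $z$ by the $\theta_l$ with the ideal $zH$. Indeed, this quotient is a Poincar\'e duality algebra of socle weight $d-1$, and the map is nonzero on its socle. The restriction of $\theta$ to the star is generic. So the quotient is a generic Artinian reduction of the face ring of $\lk z$, and $z$ is a generic linear form in it. By Lemma~\ref{lem:T} and the hard Lefschetz theorem for simplicial polytopes~\cite{Stanley80}, multiplication by $z^{d-1-2w}$ is injective in weight $w$. As $d-1-2w\ge2$, the claim follows.
\end{proof}

\section{The manifolds}\label{sec:manifolds}

Let $r\ge2$ be even, and put
\[
d=5r-2,\qquad n=rd,\qquad s=5r+2.
\]
We place the weight $w$ part of the algebra $H$ of \S\ref{ss:H} in degree $rw$. Since $n-3=(s+1)(r-1)$, the longest reduced words of degree $n-3$ are the words in $V$ of length $s+1=d+5$.

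\subsection{Evaluating a norm}

Let $\tau\in[3,T-3]$ be a multiple of $3$. A \emph{bump} of level $\tau$ is a vertex of level $\tau$. The \emph{$l$-th wall} of level $\tau$ is the form
\[
\sum_{\operatorname{level}(v)\ge\tau}\theta_l(v)\,v\in R_1.
\]
Let $a,a'$ be bumps or walls, with $a$ of lower level than $a'$. Then in $R$ we have
\begin{equation}\label{eq:walls}
aa'=\begin{cases}0&\text{if $a$ is a bump,}\\ \theta_la'&\text{if $a$ is an $l$-th wall.}\end{cases}
\end{equation}
In both cases $aa'=0$ in $H$. Call a cyclic word in bumps and walls \emph{admissible} if consecutive entries have different levels and no index $l$ occurs twice. Such a word is a cycle in the cyclic bar complex, so elements of $A_\natural$ can be evaluated on it.

\begin{lem}\label{lem:delete}
Let $\omega$ be an admissible word containing an $l$-th wall $u$, and let $c\in A_\natural$. If the level of $u$ lies between the levels of its two neighbours, then $(D_lc)(\omega)=\pm c(\omega')$, where $\omega'$ is $\omega$ with $u$ deleted. Otherwise $(D_lc)(\omega)=0$.
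\end{lem}

\begin{proof}
The transpose of $D_l\colon V\to A_2$ is a map $D_l^*$ from the kernel of $H_1\otimes H_1\to H_2$ to $H_1$. The transpose of $D_l$ on cyclic words is the alternating sum of $D_l^*$ over all consecutive pairs.

Let $a$ be an $l'$-th wall of lower level than $a'$. By~\eqref{eq:walls}, the tensor $a\otimes a'-\theta_{l'}\otimes a'$ is a linear form on $\wh A_2$. It restricts to $a\otimes a'$ on $A_2$. Evaluate it on $x_{f_l}x+xx_{f_l}$ for $x\in V$. Since bumps and walls vanish on $x_{f_l}$, we find
\[
D_l^*(a\otimes a')=-\delta_{ll'}\,a'.
\]
The same calculation gives the same value on $a'\otimes a$, and it gives zero if the lower entry is a bump. So the only contributions come from those neighbours of $u$ which have higher level, and each of them deletes $u$. If there are two such neighbours, the contributions have opposite signs.
\end{proof}

We now define an admissible word $\omega$ with positions $1,\dots,s+1$. The positions
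\begin{equation}\label{eq:slots}
s+1,\quad r+2,\quad2r+2,\quad3r+1,\quad4r+1
\end{equation}
carry polar bumps $z_0,z_1,z_2,z_3,z_4$, in this order. The other $d$ positions carry walls, one for each index $l$. We choose all levels distinct. They increase along the positions $s+1,1,2,\dots,4r+1$ and decrease along the positions $4r+1,\dots,s+1$. Put
\[
X_i=x_{z_i}-\sum_l\theta_l(z_i)\,x_{f_l}\in V,
\]
so that $z_i(X_{i'})=\delta_{ii'}$. In $A_\natural$ we define
\[
m'=[X_0,X_1]\,[X_2,[X_3,X_4]],\qquad m=D_1\cdots D_d\,m'.
\]
For $r\ge4$, let $\omega^+$ be obtained from $\omega$ by putting $z=z_0+\dots+z_4$ in all five positions~\eqref{eq:slots}.

\begin{lem}\label{lem:m}
The class $m$ is a norm of degree $n-3$, and it is a rational combination of products of two elements of $L$. Moreover $m(\omega)\ne0$, and $m(\omega^+)\ne0$ if $r\ge4$.
\end{lem}

\begin{proof}
Translations annihilate $[L,L]$. Let $\mu$ be the product of the elements of a basis of $V$ with $[X_0,X_1]\,[X_2,[X_3,X_4]]$. The product of the dual translations takes $\mu$ to $\pm m'$. So $m=\pm\Lambda\mu$ by Proposition~\ref{prop:H}(a). The second assertion holds because the $D_l$ preserve $L$.

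Apply Lemma~\ref{lem:delete} $d$ times to an admissible word with five bumps and $d$ walls. If the levels are monotone from each bump to the next, then all walls are deleted. Otherwise some wall is a local extremum. It remains one when other walls are deleted, so the result is zero. Hence
\[
m(\omega)=\pm m'(z_0z_1z_2z_3z_4)\ne0,
\]
since exactly one monomial of $m'$ has this cyclic order.

If $r\ge4$, then any two consecutive positions in~\eqref{eq:slots} are separated by at least two walls. Expand $\omega^+$ into $5^5$ admissible words. The walls prescribe the direction in which the levels must be monotone, and only $\omega$ itself satisfies these conditions. Thus $m(\omega^+)=m(\omega)$.
\end{proof}

Represent $m$ by a rational sum of cyclic products of two free Lie elements. The cyclic derivatives of such a sum are Lie elements. So $S+m$ is a minimal $C_\infty$ structure $(H,m_2,m_s)$, defined over $\Q$.

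\subsection{A Massey product}

\begin{prop}\label{prop:Massey}
Let $r\ge4$, and write $\omega^+=\alpha_1\cdots\alpha_{s+1}$. Let $\tilde m$ be any combination of cyclic words in $V$ of length $s+1$ with $\tilde m(\omega^+)\ne0$. In every DGA with minimal model $S+\tilde m$, the Massey product $\langle\alpha_1,\dots,\alpha_s\rangle$ is defined and does not contain zero.
\end{prop}

\begin{proof}
A defining system is a strictly upper triangular matrix which satisfies the Maurer--Cartan equation except in the corner. The Massey product contains zero if and only if the equation can be solved in the corner as well. Such solutions can be pushed forward along $A_\infty$ morphisms, so we may work in $(H,m_2,m_s)$.

There a system consists of elements $b_{ik}$ of degree $(k-i+1)(r-1)+1$, for $i\le k$, with $b_{ii}=\alpha_i$. The equations are
\[
\sum_{l=i}^{k-1}\pm\,b_{il}\,b_{l+1,k}=0\quad\text{for }(i,k)\ne(1,s),
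\]
and the corner equation has the additional term $\pm m_s(\alpha_1,\dots,\alpha_s)$. Since consecutive $\alpha_i$ have product zero, the choice $b_{ik}=0$ for $i<k$ is a defining system.

Suppose that all equations, including the corner one, have a solution. For degree reasons, $b_{ik}=0$ unless $k-i=cr$ for an integer $c$, and then $b_{ik}$ has weight $1+c(r-1)$. Put
\[
\beta_c=b_{1,1+cr},\qquad\beta_c'=b_{s-cr,s}.
\]
We claim that $z\beta_c=z\beta_c'=0$ for $c\le2$. For $c=0$ this follows from~\eqref{eq:walls}.

For $c=1,2$ we have $\alpha_{2+cr}=z$. So the equation for $(1,2+cr)$ places $z\beta_c$ in the ideal $(\beta_0,\dots,\beta_{c-1})$. By induction, $z^2\beta_c=0$. The $z_i$ have pairwise product zero, so $z_i^3\beta_c=0$ for each $i$. The weight $w$ of $\beta_c$ satisfies $2w\le4r-2\le d-3$. Proposition~\ref{prop:H}(c) now gives $z\beta_c=0$. The argument for $\beta_c'$ is symmetric, using $\alpha_{s-cr-1}=z$.

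The corner equation reads
\[
\sum_{c=0}^5\pm\,\beta_c\,\beta'_{5-c}=\pm\,m_s(\alpha_1,\dots,\alpha_s).
\]
Multiply it by $z=\alpha_{s+1}$. The left side becomes zero, because in each term $c\le2$ or $5-c\le2$. The right side integrates to $\pm\tilde m(\omega^+)\ne0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following case of the realization theorem of Barge and Sullivan; see \cite{Barge}, \cite[Theorem 13.2]{Sullivan} and \cite{Su}. Let $X$ be a simply connected rational space satisfying Poincar\'e duality in a dimension $n\ge8$ divisible by $4$. Suppose that the intersection form of a given fundamental class is hyperbolic over $\Q$. Then $X$ and this class are realized by a simply connected closed smooth manifold with vanishing rational Pontryagin classes.

Replace $z_0$ by another vertex of the same level in the definition of $m$, and call the result $m^\circ$. It vanishes on $\omega$ and on $\omega^+$. It does not vanish on the word obtained from $\omega$ by the same replacement. So the norms $m+i\,m^\circ$, $i\ge1$, span distinct lines in $A_\natural$.

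Let $\tilde m$ be zero or one of these norms. The $C_\infty$ algebra $S+\tilde m$ defines a simply connected rational homotopy type~\cite{Kadeishvili}. By Proposition~\ref{prop:H}(b), it is realized by a manifold $M(\tilde m)$. By Lemma~\ref{lem:normalize}, Proposition~\ref{prop:H}(a) and Theorem~\ref{thm:twist},
\[
C^{\fm_{M(\tilde m)}}\cong C^{S+\tilde m}\simeq C^S,
\]
and likewise for $\ol C$. This proves (a). Part (c) follows from Lemma~\ref{lem:m} and Proposition~\ref{prop:Massey}.

The manifold $M_0=M(0)$ is formal. By Lemma~\ref{lem:first}, the real homotopy type of $M(\tilde m)$ determines the $\operatorname{Aut}(H)$-orbit of the class of $\tilde m$ in $HH^s(H,H)$. By~\eqref{eq:Connes}, the space $A_\natural$ injects into Hochschild cohomology. So $M(\tilde m)$ is not formal for $\tilde m\ne0$.

The Lie algebra of the algebraic group $\operatorname{Aut}(H)$ lies in the even part of $HH^1(A,A)$, which is $\R E$. Hence this group has finitely many components, and its identity component acts by scalars on the classes in question. Each orbit therefore meets only finitely many lines. Passing to a subsequence of the manifolds $M(m+i\,m^\circ)$, we obtain (b).\qed

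\section{The role of the filtration}\label{sec:tight}

We return to an arbitrary manifold $M$. In this section, gauge equivalence refers to the Lie algebra $C$ and to gauge parameters of length at least $3$. Such gauge equivalences are isotopies of $A_\infty$ structures.

\begin{prop}\label{prop:tight}
Let $\chi(M)$ be even, and let $\fm$ be the $(1,0)$ component of $\fm_M$. Let $C'$ be the dual cyclic bar complex of another connected Poincar\'e duality algebra of degree $n$, twisted by a Maurer--Cartan element with $(1,0)$ component $\fm'$. Suppose there is a tight morphism $\ff\colon C^{\fm_M}\to C'$, and let $\psi$ be the associated graded map of $\ff_{1,1,0}$.

Then $\psi$ is an isomorphism of Lie algebras, and $\psi^{-1}\fm'$ is gauge equivalent to an element which agrees with $\fm$ in all lengths up to $n+2$. If $H^1=0$, then $\psi^{-1}\fm'$ is gauge equivalent to $\fm$.
\end{prop}

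\begin{proof}
The maps $\ff_{k,1,0}$ form an $L_\infty$ morphism. We regard it as a formal map and undo the twists by setting
\[
\Phi(v)=\fm'+\sum_{k\ge1}\frac1{k!}\,\ff_{k,1,0}(v-\fm,\dots,v-\fm).
\]
Then $\Phi(\fm)=\fm'$, and $\Phi$ intertwines the vector fields $Q(v)=\frac12\{v,v\}$ on the two sides.

A multilinear map has \emph{type $(k,w)$} if it has $k\ge0$ inputs and raises the sum of the numbers $\len-2$ by $w$. We call $\lambda=k+w-1$ its \emph{excess}. Since $\ff$ has filtration degree $2$, the series for $\Phi$ converges, and all its components have $w\ge0$ and $\lambda\ge0$.

\emph{Two inner derivations.} The words of length $2$ act on the letters by all infinitesimal isometries. Let $h$ act on a letter $x$ by the scalar $|x|-(n-2)/2$. On a component of type $(k,w)$ of a formal map of degree zero, $h$ acts by the scalar
\[
k-1-\tfrac{n-2}2\,w=\lambda-\tfrac n2\,w.
\]
This is nonzero if $w$ is even and $0<\lambda<n$.

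Since $\chi(M)$ is even, the middle cohomology has even dimension. So there is an infinitesimal isometry $h'$ of degree zero which is semisimple with eigenvalues in $\{\pm1,\pm\sqrt{-1}\}$. On maps of type $(k,w)$, its eigenvalues are Gaussian integers congruent to $w$ modulo $1+\sqrt{-1}$. So $h'$ acts invertibly if $w$ is odd.

\emph{Excess zero.} The part of $\Phi$ of excess zero is $\psi+c$, where $c$ is a constant of length $3$. It intertwines the vector fields $Q$ by itself. Hence $\psi$ is a Lie algebra isomorphism and $c$ is central. The element $h$ of $C'$ acts on $c$ by $-n/2$, so $c=0$. We identify $C'$ with $C$ by $\psi$.

\emph{Induction.} Suppose that $\Phi=\mathrm{id}+\Phi_\lambda+(\text{terms of higher excess})$ with $0<\lambda<n$. Then $\Phi_\lambda$ is a Chevalley--Eilenberg cocycle, and so is each of its components. Apply the Cartan homotopy formula, using $h$ for even $w$ and $h'$ for odd $w$. It gives $\Phi_\lambda=[Q,\beta]$, where $\beta$ has excess $\lambda-1$ and its components have $w\ge0$.

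The flow of $[Q,\beta]$ commutes with $Q$. At a Maurer--Cartan element $v$, this vector field equals $\pm\{v,\beta(v)\}$, and $\beta(v)$ has length at least $3$. So the flow preserves gauge classes. Composing $\Phi$ with the flow at time $-1$ removes $\Phi_\lambda$.

After $n-1$ steps, $\Phi-\mathrm{id}$ has excess at least $n$. Then $\Phi(\fm)-\fm$ has length at least $n+3$, and $\Phi(\fm)$ is gauge equivalent to $\fm'$.

If $H^1=0$, then the length of a reduced word is at most its degree. By~\eqref{eq:split}, the homology of $\partial$ vanishes in degree $n-3$ and length greater than $n-3$. So the remaining difference can be gauged away one length at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Apply Proposition~\ref{prop:tight} with $\fm'=S$. The element $\psi^{-1}S$ is cubic, and gauge transformations do not change cubic terms. So $\psi^{-1}S=S$. Hence $\Omega^*(M)$ has a minimal model with $m_3=\dots=m_{n+1}=0$, which proves (a).

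If $H^1=0$, then $\fm$ is isotopic to $S$. So $\Omega^*(M)$ is formal as a DGA, and therefore also as a commutative DGA by~\cite{Saleh}. The converse is Lemma~\ref{lem:normalize} with $m=0$.
\end{proof}

\end{document}
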